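\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\hole}{\Box}
\newcommand{\piece}{\preceq}
\newcommand{\rank}{\operatorname{rank}}

\title{A short proof of the characterization\\ of piecewise testable forest languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boja\'nczyk, Segoufin and Straubing extended Simon's theorem from words to
forests, by showing that a single identity in the syntactic forest algebra
characterizes the piecewise testable languages. We give a short,
self-contained proof of their theorem, using only induction and the
pigeonhole principle. The proof also yields an explicit bound on the size of
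the pieces that need to be tested.
\end{abstract}

\section{Introduction}

A good way to measure our understanding of a logic on words or trees is to ask
whether we can recognize the regular languages that it defines. For words, the
answer is often an identity in the syntactic monoid. A classical example is
the theorem of Simon~\cite{simon}: the boolean combinations of existential
first-order sentences over $<$, which define the \emph{piecewise testable}
languages, correspond to the finite $\mathcal J$-trivial monoids. This theorem
has been reproved many times, for instance by Straubing and
Th\'erien~\cite{st} using ordered monoids, and by Kl\'{\i}ma~\cite{klima}
using combinatorics on words.

The corresponding result for unranked trees and forests is due to
Boja\'nczyk, Segoufin and Straubing~\cite{bss}. It says that a regular forest
language is piecewise testable exactly when its syntactic forest algebra
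satisfies $u^\omega v=u^\omega=vu^\omega$ whenever $v$ is a piece of $u$. The
difficult part is that the identity suffices. The argument in~\cite{bss} first
reduces this to the removal of one node. It then builds, by repeated pumping,
a long nested family of decompositions called a fractal, and makes the fractal
regular by means of the Erd\H{o}s--Szekeres theorem and Ramsey's theorem for
triples. We know of no other proof. Goubault-Larrecq and Schmitz~\cite{gs}
used ideals of well-quasi-orders to show that piecewise testability, and even
separability, is decidable for ranked trees, but their subject is the decision
problem rather than the identity.

In the present paper we give a proof that needs no fractals, no Ramsey theory
and no well-quasi-orders. Imagine that a forest is built by inserting its
nodes one at a time, and count how often its value in the algebra changes. We
show that this number is bounded. The main idea is to look at a context just
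\emph{before the last change}. At that moment it splits into a bounded number
of parts, none of which has a piece with the final value. Each part has
therefore fewer values available to it, and induction applies. Once the number
of changes is bounded, the theorem follows by one pumping argument.

Several ingredients have a history. For words, the link between piecewise
testability and alternating towers of subwords is due to Stern~\cite{stern}.
It was generalized by Czerwi\'nski, Martens and Masopust~\cite{cmm}, and
appears in Boja\'nczyk's treatment of Simon's theorem~\cite{book}. The closest
relative of our induction is the bound on towers of words by Holub,
Jir\'askov\'a and Masopust~\cite{hjm}, who split words into factors over
smaller alphabets. In our argument the alphabet is replaced by the set of
values of pieces, and the splitting is a greedy one in the style of
H\'ebrard~\cite{hebrard}. Lemma~\ref{lem:absorb} is the forest version of a
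standard property of $\mathcal J$-trivial monoids. From~\cite{bss} we keep the
proof of the easy implication, and Lemma~\ref{lem:split} is a quantitative
form of a decomposition claim made there. No result of these papers is assumed.

Sections~\ref{sec:notation} and~\ref{sec:algebras} recall the definitions.
Section~\ref{sec:main} contains the theorem and its proof.
Section~\ref{sec:comm} shows that the same argument covers commutative
languages, and Section~\ref{sec:conclusion} concludes.

\section{Notation}\label{sec:notation}

\paragraph*{Trees, forests and contexts.}
We follow the notation of~\cite{bss}. Trees are finite, ordered and unranked,
with labels from a finite alphabet $\A$. A \emph{forest} is a finite sequence
of trees. We write $s+t$ for concatenation, $0$ for the empty forest, and $as$
for the tree obtained by placing a root labeled $a$ above the forest $s$. The
\emph{size} of a forest is its number of nodes.

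A \emph{context} is a forest with one special leaf $\hole$, the \emph{hole},
which we do not count as a node. Substituting a forest $t$ or a context $q$
for the hole of $p$ gives a forest $pt$ or a context $pq$. Composition of
contexts is associative, with identity $\hole$. An empty product of contexts
stands for $\hole$.

\paragraph*{Pieces.}
To \emph{delete} a node is to replace it by the sequence of its children. If
$x$ is a forest or a context and $X$ is a set of nodes, then $x[X]$ is the
result of deleting from $x$ all nodes outside $X$; the hole is always kept. We
call $x[X]$ a \emph{piece} of $x$, and write $x[X]\piece x$. This relation is
transitive. Deletion commutes with substitution:
\[
 (pq)[X]=p[X]\,q[X],\qquad (pt)[X]=p[X]\,t[X].
\]
Hence replacing the factors of a product by pieces of them gives a piece of
the product. Since $\hole$ is a piece of every context, each factor in a
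product of contexts is a piece of that product.

\paragraph*{Piecewise testable languages.}
We write $s\sim_n t$ when the forests $s$ and $t$ have the same pieces of size
at most $n$. A set of forests is \emph{piecewise testable} if it is a union of
$\sim_n$-classes for some $n$. Such languages are always regular.

\section{Forest algebras}\label{sec:algebras}

\paragraph*{The syntactic algebra.}
A \emph{forest algebra}~\cite{bw} is a pair of monoids $(H,V)$, the first
written additively, with a faithful monoid action of $V$ on the left of $H$,
such that the maps $h\mapsto g+h$ and $h\mapsto h+g$ are given by elements of
$V$ for each $g\in H$. A morphism is a pair of monoid morphisms that respects
the action. The forests and contexts over $\A$ form the free forest algebra
$\A^\Delta$, on which a morphism is determined by freely chosen images of the
contexts $a\hole$.

Let $L$ be a set of forests. Identify two forests $s,s'$ if
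$rs\in L\Leftrightarrow rs'\in L$ for all contexts $r$, and two contexts
$p,p'$ if $rpt\in L\Leftrightarrow rp't\in L$ for all contexts $r$ and forests
$t$. The quotient $(H,V)$ is the \emph{syntactic algebra} of $L$, and the
quotient map $\alpha:\A^\Delta\to(H,V)$ is its \emph{syntactic morphism}. We
call $\alpha(x)$ the \emph{type} of $x$. The type of a forest determines
whether it is in $L$, and $L$ is regular exactly when $(H,V)$ is finite. Note
that $|H|\le|V|$, because $v\mapsto v0$ maps $V$ onto $H$.

\paragraph*{Idempotents.}
When $V$ is finite, $\omega$ denotes a positive integer such that $u^\omega$
is idempotent for all $u\in V$.

\paragraph*{Pieces.}
For $u,v\in V$, we write $v\piece u$ if $v=\beta(p)$ and $u=\beta(q)$ for some
contexts $p\piece q$ and some morphism $\beta$ from a free forest algebra to
$(H,V)$. One can always take $\beta=\alpha$. Indeed, $\alpha$ is surjective,
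so we may substitute for each label $b$ in $p$ and $q$ a fixed context over
$\A$ of type $\beta(b\hole)$. The resulting contexts have types $v$ and $u$,
and the first is still a piece of the second.

\section{Piecewise Testable Languages}\label{sec:main}

Here is the result that we prove. The first sentence is the main theorem
of~\cite{bss}, and the second is a by-product of our argument.

\begin{thm}\label{thm:main}
A regular forest language $L$ is piecewise testable if and only if its
syntactic algebra $(H,V)$ satisfies
\begin{equation}\label{eq:id}
 u^\omega v=u^\omega=vu^\omega
 \qquad\text{for all $u,v\in V$ with $v\piece u$.}
\end{equation}
In that case $L$ is a union of $\sim_n$-classes for $n=2^{(K+1)^K+K}$, where
$K=|V|$.
\end{thm}

The two implications are proved in Sections~\ref{sec:correct}
and~\ref{sec:complete}.

\subsection{Correctness of the identity}\label{sec:correct}

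Suppose that $L$ is a union of $\sim_n$-classes for some $n$, and let
$p\piece q$ be contexts of types $v$ and $u$. Fix a context $r$ and a forest
$t$. For every $i$,
\[
 rq^it\ \piece\ rq^ipt\ \piece\ rq^{i+1}t .
\]
The set of pieces of $rq^it$ of size at most $n$ grows with $i$, and so is
eventually constant. Thus $rq^it\sim_n rq^ipt$ for all large $i$. Choose such
an $i$ among the multiples of $\omega$. Then $q^i$ has the same type as
$q^\omega$, and we get $rq^\omega t\in L\Leftrightarrow rq^\omega pt\in L$.
Since $r$ and $t$ were arbitrary, $u^\omega=u^\omega v$. The same argument
with $pq^i$ in place of $q^ip$ gives $u^\omega=vu^\omega$.

\subsection{Completeness of the identity}\label{sec:complete}

From now on we assume~\eqref{eq:id}, and we put $K=|V|$ and $N=2^{(K+1)^K}$.

\begin{df}
A \emph{tower} of length $m$ for a forest $s$ is a sequence of forests
$s_0\piece s_1\piece\cdots\piece s_m=s$ in which consecutive terms have
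different types. The \emph{rank} of $s$ is the greatest length of a tower for
$s$.
\end{df}

The rank is finite, since sizes increase strictly along a tower. Any tower for
$s$ can be written as $s_i=s[X_i]$, where $X_0\subseteq\cdots\subseteq X_m$
and $X_m$ is the set of all nodes of $s$. By appending one more term to a
tower, we see that
\begin{equation}\label{eq:rank}
 r\piece t\ \text{ and }\ \alpha(r)\ne\alpha(t)
 \qquad\text{imply}\qquad \rank(r)<\rank(t).
\end{equation}
Completeness is a consequence of the next two propositions.

\begin{prop}\label{prop:small}
Every forest $s$ has a piece $r$ of size at most $(\rank(s)+1)\,2^K$ such that
$\alpha(r)=\alpha(s)$ and $\rank(r)\ge\rank(s)$.
\end{prop}

\begin{prop}\label{prop:bounded}
Every forest has rank less than $N$.
\end{prop}

\begin{proof}[Proof of the completeness part of Theorem~\ref{thm:main}]
Let $n=N2^K$ and suppose $s\sim_n t$. By symmetry we may assume
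$\rank(s)\ge\rank(t)$. Take the piece $r$ of $s$ given by
Proposition~\ref{prop:small}. By Proposition~\ref{prop:bounded} its size is at
most $n$, so it is also a piece of $t$. Since $\rank(r)\ge\rank(t)$,
it follows from~\eqref{eq:rank} that $\alpha(t)=\alpha(r)=\alpha(s)$. Hence
$s\in L$ if and only if $t\in L$.
\end{proof}

Both propositions rely on two simple lemmas. The first says that if a context
has no effect, then neither do its pieces.

\begin{lemma}\label{lem:absorb}
Let $v\piece u$, $w\in V$ and $h\in H$. If $wu=w$, then $wv=w$. If $uh=h$,
then $vh=h$.
\end{lemma}

\begin{proof}
In the first case $w=wu^\omega=wu^\omega v=wv$. In the second case
$h=u^\omega h=vu^\omega h=vh$.
\end{proof}

The second lemma is the only place where we examine the shape of a forest.

\begin{lemma}\label{lem:split}
If $Z$ is a set of at least $2^k$ nodes of a forest $s$, then
$s=q_1\cdots q_kt$ for a forest $t$ and contexts $q_i$ that each contain a
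node of $Z$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. For $k\ge1$, write
$s=ps'$ where $s'$ contains $Z$ and is as small as possible. If $s'$ is a tree
$as''$, then its root is in $Z$ by minimality, and we put $q_1=p(a\hole)$.
Otherwise $s'$ is a sum of two nonempty forests, both of which meet $Z$ by
minimality. Let $s''$ be one that contains at least half of $Z$, and let $q_1$
be $s$ with $s''$ replaced by the hole. In both cases $s=q_1s''$, the context
$q_1$ meets $Z$, and $s''$ contains at least $2^{k-1}$ nodes of $Z$. Now apply
the induction hypothesis to $s''$.
\end{proof}

We start with the easier proposition, which is a pumping argument.

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Call a node of a forest \emph{essential} if deleting this node alone changes
the type of the forest. We claim that every forest has fewer than $2^K$
essential nodes. Otherwise, by Lemma~\ref{lem:split}, the forest is
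$q_1\cdots q_Kt$ with an essential node in each $q_i$. Two of the $K+1$
forests $q_{i+1}\cdots q_Kt$, for $0\le i\le K$, have the same type. So our
forest has the form $pqt'$, where $\alpha(qt')=\alpha(t')$ and $q$ contains an
essential node. Let $q'$ be $q$ with that node deleted.
Lemma~\ref{lem:absorb} gives $\alpha(q't')=\alpha(t')=\alpha(qt')$. Therefore
$\alpha(pq't')=\alpha(pqt')$, a contradiction.

Now let $s[X_0]\piece\cdots\piece s[X_m]=s$ be a tower with $m=\rank(s)$. Let
$Y$ be a set of nodes of $s$, minimal under inclusion, such that
\[
 \alpha(s[Y\cap X_i])=\alpha(s[X_i])\qquad\text{for } i=0,\ldots,m,
\]
and put $r=s[Y]$. Then $\alpha(r)=\alpha(s)$, and the forests $s[Y\cap X_i]$
form a tower of length $m$ for $r$. By minimality, every node of $Y$ is
essential in one of these $m+1$ forests. The claim gives $|Y|\le(m+1)2^K$.
\end{proof}

It remains to prove Proposition~\ref{prop:bounded}. We first show that a piece
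of a context already has the type of the whole context as soon as it contains
that type $K$ times in succession.

\begin{lemma}\label{lem:full}
Let $p_i\piece q_i$ be contexts, for $i=1,\ldots,K$, and let
$v=\alpha(q_1\cdots q_K)$. If every $p_i$ has a piece of type $v$, then
$\alpha(p_1\cdots p_K)=v$.
\end{lemma}

\begin{proof}
By the pigeonhole principle there are $0\le i<j\le K$ such that
$p_1\cdots p_i$ and $p_1\cdots p_j$ have the same type $w$. For
$u=\alpha(p_{i+1}\cdots p_j)$ we have $wu=w$ and $v\piece u$. By
Lemma~\ref{lem:absorb} we get $wv=w$, and so $w=wv^\omega$. Let
$w'=\alpha(p_{i+1}\cdots p_K)$. Both $w$ and $w'$ are types of pieces of
$q_1\cdots q_K$, so $w\piece v$ and $w'\piece v$. By~\eqref{eq:id},
\[
 \alpha(p_1\cdots p_K)=ww'=wv^\omega w'=v^\omega .
\]
The hypothesis also holds with $q_i$ in place of $p_i$, and then the same
computation gives $v=v^\omega$.
\end{proof}

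We now make precise the idea of inserting nodes one at a time. A forest or
context $x$ is \emph{dated} if its nodes carry distinct integers, called
dates. Dates are inherited by factors and pieces, and have no effect on types.
Let $x^{<d}$ and $x^{\le d}$ be the pieces of $x$ formed by the nodes with
date less than $d$ and at most $d$, respectively. A node with date $d$ is
\emph{critical in $x$} if
\[
 \alpha(x^{<d})\ne\alpha(x^{\le d}).
\]
Suppose that $x=pqy$, where $p,q$ are contexts and $y$ is a context or a
forest. Inserting a node of $q$ changes neither of the other two factors, so
\begin{equation}\label{eq:local}
 \text{a node of $q$ that is critical in $pqy$ is also critical in $q$.}
\end{equation}
The following lemma is the heart of the proof.

\begin{lemma}\label{lem:count}
Let $q=q_1\cdots q_m$ be a dated context whose pieces have at most $c$
different types. Then fewer than $(K+1)^c$ of the factors $q_i$ contain a node
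that is critical in $q$.
\end{lemma}

\begin{proof}
The proof is by induction on $c$. The case $c=0$ is vacuous, since every
context has a piece. Let $c\ge1$. We may assume that $q$ has a critical node.
Let $d$ be the greatest date of such a node, and put
\[
 v=\alpha(q),\qquad p_i=q_i^{<d},\qquad p=p_1\cdots p_m=q^{<d}.
\]
No node later than $d$ changes the type, so $\alpha(q^{\le d})=v$, and
therefore $\alpha(p)\ne v$.

For an interval $I\subseteq\{1,\ldots,m\}$, possibly empty, let $p_I$ be the
product of the $p_i$ with $i\in I$. Call $I$ \emph{full} if $p_I$ has a piece
of type $v$. An interval that contains a full interval is full. Since
$\alpha(p)\ne v$, Lemma~\ref{lem:full} shows that $\{1,\ldots,m\}$ cannot be
cut into $K$ consecutive full intervals. In particular the empty interval is
not full, as otherwise all intervals would be.

Starting from the left of $\{1,\ldots,m\}$, repeatedly cut off the shortest
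full initial interval, for as long as there is one. This happens at most $K-1$
times, since otherwise we could extend the $K$-th interval up to $m$. Set
aside the last index of each interval that was cut off. We have now divided
$\{1,\ldots,m\}$ into at most $K-1$ single indices and at most $K$ intervals
that are not full.

Let $I$ be one of these intervals. The pieces of $p_I$ are pieces of $q$, and
none of them has the type $v$ of $q$ itself. So they have at most $c-1$ types,
and the induction hypothesis applies to $p_I$. Consider a node of $q_i$, with
$i\in I$, that is critical in $q$ and has date less than $d$. It is critical
in $p=q^{<d}$, and hence in $p_I$ by~\eqref{eq:local}. Thus at most
$(K+1)^{c-1}-1$ of the factors $q_i$ with $i\in I$ contain such a node. Adding
the single indices, and the factor that contains the node with date $d$, we
find that the number of factors with a critical node is at most
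\[
 K\bigl((K+1)^{c-1}-1\bigr)+(K-1)+1\ =\ K(K+1)^{c-1}\ <\ (K+1)^c .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Let $s[X_0]\piece\cdots\piece s[X_m]=s$ be a tower. Date the nodes of $s$ so
that those of $X_0$ come first, then those of $X_1\setminus X_0$, and so on.
Each set $X_i\setminus X_{i-1}$ contains a node that is critical in $s$, so
there are at least $m$ such nodes. Suppose that $m\ge N=2^k$, where
$k=(K+1)^K$. By Lemma~\ref{lem:split} we can write $s=q_1\cdots q_kt$ with a
critical node in each $q_i$. By~\eqref{eq:local} these nodes are critical in
the context $q_1\cdots q_k$, whose pieces have at most $K$ types. This
contradicts Lemma~\ref{lem:count}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Commutative languages}\label{sec:comm}

A \emph{reordering} of a forest is obtained by permuting siblings, and a
\emph{commutative piece} of a forest is a piece of one of its reorderings. The
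following result of~\cite{bss} is derived there from an additional
combinatorial lemma. Our argument gives it directly, with the same bound.

\begin{thm}
Let $L$ be piecewise testable and closed under reordering, and let $n$ be as
in Theorem~\ref{thm:main}. Then membership in $L$ depends only on the
commutative pieces of size at most $n$.
\end{thm}

\begin{proof}
Since $L$ is closed under reordering, a forest has the same type as its
reorderings. If $t'$ is a reordering of $t$, then $t'[X]$ is a reordering of
$t[X]$ for each set of nodes $X$, so $t$ and $t'$ also have the same rank.
Let $s$ and $t$ have the same commutative pieces of size at most $n$, with
$\rank(s)\ge\rank(t)$. The piece $r$ of $s$ given by
Proposition~\ref{prop:small} has size at most $n$, so it is a piece of some
reordering $t'$ of $t$. As $\rank(r)\ge\rank(t')$, we conclude
from~\eqref{eq:rank} that $\alpha(s)=\alpha(r)=\alpha(t')=\alpha(t)$.
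\end{proof}

\section{Conclusion/discussion}\label{sec:conclusion}

The proof separates the two sources of difficulty in the theorem. Branching is
handled by Lemma~\ref{lem:split}, which involves no algebra. The algebra is
handled by Lemmas~\ref{lem:absorb}, \ref{lem:full} and~\ref{lem:count}, which
treat a product of contexts as if it were a word.

Two questions remain. Our bound on the size of pieces is doubly exponential,
and we have made no attempt to optimize it; what is the best possible bound?
Also, \cite{bss} characterizes other variants of piecewise testability, most
notably the one in which pieces preserve closest common ancestors. There a
node cannot always be deleted on its own, and we have not treated this case.
It would be interesting to see whether counting changes of type simplifies
that proof too.

\end{document}
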